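\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Pro-isomorphic zeta functions by counting lattices]
{Pro-isomorphic zeta functions of base extensions\\ by counting lattices}
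\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman, Glazer, and Schein proved, for seven families of nilpotent Lie lattices $\cL$, that the pro-isomorphic zeta function of $\cL\otimes\cO_K$ is an Euler product over the primes of the number field $K$, whose factors are given by one explicit rational function depending only on $\cL$ and $[K:\Q]$. We give a short, self-contained proof. A Krull--Schmidt argument yields the Euler product for every absolutely indecomposable non-abelian Lie lattice, and one counting lemma evaluates the factors for all seven families. We also recover the uniform rationality theorem of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

A finitely generated group has only finitely many subgroups of each finite index. Grunewald, Segal, and Smith~\cite{GSS} proposed to count those whose profinite completion is isomorphic to that of the whole group. For torsion-free nilpotent groups they reduced this problem, at almost all primes, to one about Lie rings. Berman, Glazer, and Schein~\cite{BGS} determined how the answer changes when $\Z$ is enlarged to the ring of integers of a number field. Our purpose is to give a simpler proof of their results.

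\subsection{Lie lattices and uniformity}
A \emph{Lie lattice} is a Lie ring $\cL$ that is free of finite rank over $\Z$. Its pro-isomorphic zeta function at a prime $p$ is
\[
\zeta^\wedge_{\cL,p}(s)=\sum_M|\cL\otimes\Z_p:M|^{-s},
\]
where $M$ runs over the $\Z_p$-subalgebras of $\cL\otimes\Z_p$ isomorphic to $\cL\otimes\Z_p$. For a number field $K$ we regard $\cL\otimes\cO_K$ as a Lie lattice over $\Z$, and we put $q_\p=|\cO_K/\p|$ for each prime $\p$ of $K$. The main theorem is the following~\cite[Theorem~1.1]{BGS}.

\begin{thm}[Berman--Glazer--Schein]\label{thm:main}
Let $\cL$ be one of the following Lie lattices, all defined in Section~\ref{sec:calc}:
\begin{itemize}
\item the free nilpotent lattice $\mathcal F_{c,g}$, with $c,g\ge2$;
\item the higher Heisenberg lattice $\mathcal H_m$, with $m\ge1$;
\item the lattice $\cL_{m,n}$ of Berman, Klopsch, and Onn, with $m\ge1$ and $n\ge2$;
\item the filiform lattice $\mathcal M_c$, with $c\ge2$;
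\item the filiform lattice $\mathcal F_4$;
\item the lattice $\mathcal Q_5$;
\item the lattice $\mathcal B$ of Berman and Klopsch.
\end{itemize}
For each $d\in\N$ there is an explicit $W_{\cL,d}\in\Q(X,Y)$ such that
\[
\zeta^\wedge_{\cL\otimes\cO_K,p}(s)=\prod_{\p\mid p}W_{\cL,d}(q_\p,q_\p^{-s})
\]
for all number fields $K$ of degree $d$ and all primes $p$.
\end{thm}

The wording in~\cite{BGS} also allows $g=1$, but this abelian case has to be excluded. There the left side is $\prod_{j=0}^{d-1}(1-p^{j-s})^{-1}$, which has simple poles, whereas the right side is a $d$-th power if $p$ splits completely.

\subsection{The fine Euler decomposition}
Let $F/\Q_p$ be a finite extension with valuation ring $\fo$. Put $\Lambda=\cL\otimes\fo$ and $L=\cL\otimes F$. Let $Z$ and $L'$ be the center and the derived algebra of $L$, and let $r=\dim_FL/L'$. We define
\begin{equation}\label{eq:Phi}
\Phi_{F,d}(s)=\sum_M|\Lambda:M|^{-s}\,|\Lambda\cap Z:M\cap Z|^{(d-1)r},
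\end{equation}
where $M$ runs over the $\fo$-subalgebras of $\Lambda$ isomorphic to $\Lambda$ over $\fo$. The whole effect of base extension is described by the next result.

\begin{thm}\label{thm:euler}
Suppose that the Lie algebra $\cL\otimes\overline{\Q}_p$ is non-abelian and is not a direct sum of two non-zero ideals. Then, for every number field $K$ of degree $d$,
\[
\zeta^\wedge_{\cL\otimes\cO_K,p}(s)=\prod_{\p\mid p}\Phi_{K_\p,d}(s).
\]
\end{thm}

In~\cite{BGS} a factorization of this kind is deduced from \emph{rigidity} of $L_p=\cL\otimes\Q_p$ over its center. This means that, for every finite extension $E/\Q_p$, the algebraic automorphism group of the $\Q_p$-algebra $L_p\otimes E$ is the product of three subgroups: the automorphisms that are trivial modulo the center, the $E$-linear ones, and those coming from $E$. Let $\mathcal P(\cL)$ be the set of primes at which this holds. Theorem~\ref{thm:euler} also leads quickly to the general result~\cite[Theorem~1.3]{BGS}.

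\begin{thm}[Berman--Glazer--Schein]\label{thm:unif}
Let $\cL$ be a Lie lattice whose center lies in $[\cL,\cL]$. For $p\in\mathcal P(\cL)$ and $K$ of degree $d$ we have $\zeta^\wedge_{\cL\otimes\cO_K,p}=\prod_{\p\mid p}\Phi_{K_\p,d}$, and the factors have the following properties for $\operatorname{Re}s\gg0$.
\begin{enumerate}
\item There are finitely many pairs of integers $(a_i,b_i)$ with $b_i\ne0$, depending only on $\cL$ and $d$, such that $\Phi_{K_\p,d}(s)\prod_i(1-q_\p^{a_i+b_is})\in\Q[q_\p^{-s}]$.
\item There are formulae $\psi_1,\dots,\psi_t$ of a common arity in the language of rings, and rational functions
\[
W_i^{(d)}(X,Y)=\frac{\sum_j\kappa_{ij}X^{A_{ij}+dA'_{ij}}Y^{B_{ij}}}{\prod_j\bigl(1-X^{C_{ij}+dC'_{ij}}Y^{D_{ij}}\bigr)},
\]
where the formulae and the integers $\kappa_{ij},A_{ij},\dots,D_{ij}$ depend only on $\cL$, such that
\[
\Phi_{K_\p,d}(s)=\sum_{i=1}^t|\psi_i(\cO_K/\p)|\,W_i^{(d)}(q_\p,q_\p^{-s})
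\]
for all $p$ outside a finite set depending only on $\cL$. Here $\psi_i(k)$ is the set of tuples over $k$ that satisfy $\psi_i$.
\end{enumerate}
\end{thm}

\subsection{Overview and earlier work}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{BGS}. We simplify it in three places.

First, rigidity is verified there family by family. This uses a centralizer criterion of Segal~\cite{Segal}, a generalization of that criterion, and a separate computation for $\mathcal Q_5$, where both fail. We observe that absolute indecomposability is enough. The argument is the usual one for the Krull--Remak--Schmidt theorem, phrased in terms of the centroid; see~\cite{FGH} for that theorem for Lie algebras and~\cite{BN,Mya} for centroids. Der\'e~\cite{Dere} has already applied unique decomposition to restrictions of scalars.

Second, the factors are written in~\cite{BGS} as integrals over algebraic groups and are reduced by the method of du Sautoy and Lubotzky~\cite{dSL}, subject to lifting conditions. We replace this reduction by Lemma~\ref{lem:count}, which expresses their function $\theta$ as a single index of lattices. The proof in~\cite{BGS} also imports the automorphism groups of $\cL_{m,n}$ and $\mathcal B$, and the main calculations for them, from~\cite{BKO} and~\cite{BK}. We include short derivations.

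Third, the formula for $\mathcal H_m$ is obtained in~\cite{BGS} from the Bruhat decomposition of $\mathrm{GSp}_{2m}$ and a delicate identity for signed permutations. We reach the same formula directly, by intersecting lattices with a Lagrangian subspace. This is the classical triangular description of symplectic Hecke cosets~\cite[Chapter~3]{And}. Related enumerations, based on Hall--Littlewood polynomials and Hecke algebras, are due to Maglione and Voll~\cite{MV} and to Shen and Voll~\cite{SV}.

Our proof of Theorem~\ref{thm:main} uses only textbook facts. Theorem~\ref{thm:unif} relies in addition, as it does in~\cite{BGS}, on the general theory of definable $p$-adic integrals.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the counting lemma and a standard generating function. Theorems~\ref{thm:euler}, \ref{thm:unif}, and~\ref{thm:main} are proved in Sections~\ref{sec:rigid}, \ref{sec:unif}, and~\ref{sec:calc}, respectively. Section~\ref{sec:calc} does not depend on Section~\ref{sec:unif}.

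\subsection{Notation}
Unless stated otherwise, $F,\fo,\Lambda,L,Z,r$ are as in~\eqref{eq:Phi}. We write $\pi$ for a uniformizer of $F$, $v$ for the normalized valuation, $q$ for the residue cardinality, and $|a|=q^{-v(a)}$. Lattices in vector spaces have full rank. Automorphisms act on the left, and componentwise on tuples. Long brackets are left-normed, and $\gamma_iL$ is the lower central series. Series are treated formally; they all converge for $\operatorname{Re}s\gg0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to graded lattices}
Suppose that $\cL=\bigoplus_{i\ge1}\cL_i$ is graded, and is generated as a Lie ring by an $r$-tuple $\bx$. Let $H$ be the group of graded $F$-automorphisms of $L$, and let $N$ be the group of $F$-automorphisms $\nu$ with $(\nu-1)L_i\subseteq L_{>i}$ for all $i$. Consider two conditions.
\begin{itemize}
\item[(A)] Every $F$-automorphism of $L$ preserves all the subspaces $L_{\ge i}$.
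\item[(B)] The set $U=\{\nu\bx-\bx:\nu\in N\}$ is a linear subspace of $L^r$.
\end{itemize}

\begin{lem}\label{lem:count}
If \textup{(A)} and \textup{(B)} hold, then
\[
\Phi_{F,d}(s)=\sum_{h\Lambda\subseteq\Lambda}\theta(h)\,|\det h|^s\,|\det(h|_Z)|^{-(d-1)r},
\]
where the sum is over the distinct lattices $h\Lambda\subseteq\Lambda$ with $h\in H$, and
\[
\theta(h)=|U\cap(h^{-1}\Lambda)^r:U\cap\Lambda^r|.
\]
\end{lem}

\begin{proof}
By (A) we have $\Aut_FL=HN$, so each $M$ in~\eqref{eq:Phi} has the form $h\nu\Lambda$. The lattice $h\Lambda$ is the sum over $i$ of the projections of $M\cap L_{\ge i}$ to $L_i$. Hence it is determined by $M$ and lies in $\Lambda$. Since $\nu$ is unipotent, the term of $M$ in~\eqref{eq:Phi} is $|\det h|^s|\det(h|_Z)|^{-(d-1)r}$.

Fix $h$ with $h\Lambda\subseteq\Lambda$, and let $N_0$ be the stabilizer of $\Lambda$ in $N$. As $H$ normalizes $N$, the lattices $M$ that give rise to $h\Lambda$ correspond to the cosets $\nu N_0$ with $h\nu\Lambda\subseteq\Lambda$. Identify $N$ with $U$ by $\nu\mapsto\nu\bx-\bx$. Left multiplication by $\nu$ becomes the affine map $u\mapsto(\nu\bx-\bx)+\nu u$. Its linear part is unipotent, so it preserves additive Haar measure, and all cosets of $N_0$ have the same volume. Because $\bx$ generates $\Lambda$, the group $N_0$ becomes $U\cap\Lambda^r$, and $\{\nu:h\nu\Lambda\subseteq\Lambda\}$ becomes $U\cap(h^{-1}\Lambda)^r$. The number of cosets is therefore $\theta(h)$.
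\end{proof}

If $U$ is $h$-stable, then $\theta(h)=|\det(h|_U)|^{-1}$. More generally, if $U_0\subseteq U$ is an $h$-stable subspace, then $\theta(h)$ is $|\det(h|_{U_0})|^{-1}$ times the corresponding index computed modulo $U_0$.

\subsection{Igusa functions}
Let $\lambda_1\ge\dots\ge\lambda_n$ be integers, and put $k_i=\lambda_i-\lambda_{i+1}$ for $1\le i<n$. The number of lattices in $F^n$ of type $\lambda$, that is, with elementary divisors $\pi^{\lambda_1},\dots,\pi^{\lambda_n}$ relative to $\fo^n$, is
\[
f(k_1,\dots,k_{n-1})=q^{\sum_ii(n-i)k_i}\sum_{\substack{w\in S_n\\ \Des(w)\subseteq\{i:k_i>0\}}}q^{-\ell(w)}.
\]
Here $\ell(w)$ is the number of inversions of $w$ and $\Des(w)$ is its descent set. This is~\cite[V.(2.9)]{Mac}, with the Gaussian multinomial coefficient expanded in the usual way. Set
\[
I_n(X;T_0,\dots,T_n)=\frac{\sum_{w\in S_n}X^{-\ell(w)}\prod_{i\in\Des(w)}T_i}{\prod_{i=0}^n(1-T_i)}.
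\]
Summing a geometric series for each $w$ gives
\begin{equation}\label{eq:igusa}
\sum_{k_0,\dots,k_n\ge0}f(k_1,\dots,k_{n-1})\prod_{i=0}^nt_i^{k_i}=I_n(q;T_0,\dots,T_n),\qquad T_i=q^{i(n-i)}t_i.
\end{equation}
Conjugation by the longest element of $S_n$ shows that $I_n$ is unchanged when the order of $T_0,\dots,T_n$ is reversed.

\section{Rigidity}\label{sec:rigid}

\subsection{Automorphisms of a base extension}
In an indecomposable non-abelian Lie algebra the center lies in the derived algebra, since a central element outside the derived algebra would span a direct summand.

\begin{pro}\label{pro:rigid}
Let $L$ be a finite-dimensional non-abelian Lie algebra over a field $k$ of characteristic zero, with $L\otimes\overline k$ indecomposable. Let $R$ be a finite product of finite extensions of $k$, and put $V=L\otimes R$. For every $\varphi\in\Aut_kV$ there are $\sigma\in\Aut_kR$ and $g\in\Aut_RV$ such that $\varphi\circ(1\otimes\sigma)^{-1}$ and $g$ agree on $V/Z(V)$ and on $V'$.
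\end{pro}

\begin{proof}
The algebra $R$ embeds in $\End_k(V/Z(V))$, and we claim that $\varphi$ normalizes it. This is an equality of subspaces, so we may check it after extending scalars to $\overline k$. Then $R$ is spanned by orthogonal idempotents $e_i$ with sum $1$, and each $e_iV$ is a copy of $L\otimes\overline k$.

Let $C$ be the centroid of $V$, the algebra of linear maps that commute with $\ad V$. It contains the $e_i$, preserves $Z(V)$, and is normalized by $\varphi$. For $a,b\in C$ and $u,w\in V$ we have
\[
[abu,w]=[bu,aw]=[bau,w],
\]
so the image $\overline C$ of $C$ in $\End(V/Z(V))$ is commutative. The ring $e_iCe_i$ is the endomorphism ring of the indecomposable $V$-module $e_iV$. It is local by Fitting's lemma, and so is its non-zero quotient $e_i\overline C$. Thus $\overline C=\prod_ie_i\overline C$ is a product of local rings, and the $e_i$ are its only primitive idempotents. Conjugation by $\varphi$ permutes them, which proves the claim.

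Return to the field $k$, and let $\sigma$ be the automorphism of $R$ induced by conjugation by $\varphi$. Then $\psi=\varphi\circ(1\otimes\sigma)^{-1}$ is $R$-linear modulo $Z(V)$. As in~\cite{Segal}, let $g$ be the $R$-linear extension of $\psi|_L$. It is a Lie homomorphism congruent to $\psi$ modulo $Z(V)$, so it agrees with $\psi$ on brackets. Since $Z(V)\subseteq V'$, it is bijective both on $V'$ and on $V/V'$, and hence on $V$.
\end{proof}

\subsection{Consequences of rigidity}
It remains to compare sublattices over $\Z_p$ with sublattices over $\cO_K\otimes\Z_p$.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Put $R=K\otimes\Q_p$ and $\cO=\cO_K\otimes\Z_p=\prod_{\p\mid p}\cO_\p$. In this proof $\Lambda=\cL\otimes\cO$, $V=\cL\otimes R$, and $Z=Z(V)\subseteq V'$. For $A\in\{\Z_p,\cO\}$, let $\mathcal S_A$ be the set of $A$-subalgebras of $\Lambda$ isomorphic to $\Lambda$ over $A$. Thus $\mathcal S_\cO\subseteq\mathcal S_{\Z_p}$. Call two lattices in $V$ \emph{equivalent} if they have the same image in $V/Z$ and the same intersection with $V'$.

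Since $A$ is a product of discrete valuation rings, every $A$-lattice can be written as $M=(M\cap V')\oplus Au_1\oplus\dots\oplus Au_t$, where $t=dr$ for $A=\Z_p$ and $t=r$ for $A=\cO$. The $A$-lattices equivalent to $M$ are exactly the lattices
\begin{equation}\label{eq:class}
(M\cap V')\oplus A(u_1+z_1)\oplus\dots\oplus A(u_t+z_t),\qquad z_i\in Z,
\end{equation}
and each $z_i$ is unique modulo $M\cap Z$. The $A$-linear map that fixes $V'$ and sends $u_i$ to $u_i+z_i$ is a unipotent Lie automorphism. So these lattices are images of one another under $A$-linear automorphisms, and have equal volume. It follows that the class of any $M\in\mathcal S_A$ contains exactly $|\Lambda\cap Z:M\cap Z|^t$ members of $\mathcal S_A$, all of the same index in $\Lambda$.

Next, every class that meets $\mathcal S_{\Z_p}$ also meets $\mathcal S_\cO$. Indeed, let $\varphi\Lambda\subseteq\Lambda$ with $\varphi\in\Aut_{\Q_p}V$, and take $\sigma$ and $g$ from Proposition~\ref{pro:rigid}. As $\sigma$ preserves the maximal order $\cO$, the $\cO$-lattice $M=g\Lambda$ is equivalent to $\varphi\Lambda$. Hence $M\cap V'\subseteq\Lambda$ and $M\subseteq\Lambda+Z$. We may therefore choose the $z_i$ in~\eqref{eq:class}, with $A=\cO$, so that $u_i+z_i\in\Lambda$. This gives a member of $\mathcal S_\cO$.

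Comparing the two counts class by class, we obtain
\[
\sum_{M\in\mathcal S_{\Z_p}}|\Lambda:M|^{-s}=\sum_{M\in\mathcal S_\cO}|\Lambda:M|^{-s}\,|\Lambda\cap Z:M\cap Z|^{(d-1)r}.
\]
Modules and isomorphisms over $\cO$ decompose along $\cO=\prod\cO_\p$, so the right side is $\prod_{\p\mid p}\Phi_{K_\p,d}(s)$.
\end{proof}

\section{Uniform rationality}\label{sec:unif}

We use the following general facts on $p$-adic integration. Suppose that sets $\Omega_{a,b}(F)\subseteq\fo^m$, for $a,b\ge0$, are defined by one first-order formula in the language of valued fields, with $a,b$ as value group variables. Put
\[
P_F(T_1,T_2)=\sum_{a,b\ge0}\vol(\Omega_{a,b}(F))\,T_1^aT_2^b,\qquad\vol(\fo^m)=1.
\]
Let $\mathcal D$ be the set of finite products of factors $1-X^iT_1^jT_2^k$ with $i\in\Z$, $j,k\ge0$, and $(i,j,k)\ne0$.
\begin{itemize}
\item[(R1)] For each $F$ there is $D\in\mathcal D$ with $D(q,T_1,T_2)P_F\in\Q[T_1,T_2]$. This is Denef's rationality theorem~\cite{Den}; see also~\cite[\S6]{HMR}.
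\item[(R2)] There are $D\in\mathcal D$, finitely many ring formulae $\psi_i$, and $Q_i\in\Z[X^{\pm1},T_1,T_2]$ such that
\[
D(q,T_1,T_2)P_F=\sum_i|\psi_i(\fo/\pi\fo)|\,Q_i(q,T_1,T_2)
\]
for all $F$ of sufficiently large residue characteristic. This goes back to Pas~\cite{Pas}; in several variables it is~\cite[Theorem~14.4.1]{CL1}, specialized to local fields by~\cite[\S9.1]{CL2}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We may assume that $\cL\ne0$. Let $p\in\mathcal P(\cL)$. Rigidity for a quadratic extension, read on $\overline\Q_p$-points, implies that every automorphism of $(\cL\otimes\overline\Q_p)^2$ permutes the two factors modulo the center. Suppose that $\cL\otimes\overline\Q_p=A\oplus B$ with non-zero ideals $A$ and $B$. Neither is central, because the center lies in the derived algebra. Exchanging the two copies of $A$ while fixing those of $B$ then gives a contradiction. So Theorem~\ref{thm:euler} applies.

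Let $n$ be the rank of $\cL$, and choose a basis of $\cL$ that extends a basis of its center. Let $\Omega_{a,b}(F)$ be the set of $n\times n$ matrices $C$ over $\fo$ such that $C\Lambda=g\Lambda$ for some $g\in\Aut_FL$ with $v(\det g)=a+b$ and $v(\det(g|_Z))=b$. This is a first-order condition, and it does not involve $d$. The matrices whose columns span a given lattice of index $q^{a+b}$ form a set of volume $q^{-n(a+b)}\prod_{i=1}^n(1-q^{-i})$. Hence
\[
\Phi_{F,d}(s)=P_F\bigl(q^{n-s},\,q^{n+(d-1)r-s}\bigr)\prod_{i=1}^n(1-q^{-i})^{-1}.
\]
Under this substitution, each factor of an element of $\mathcal D$ becomes either a non-zero constant or $1-q^{a'+b's}$, with integers $a'$ and $b'<0$ independent of $F$. Thus (R2) gives part~(2), once the $\psi_i$ are padded to a common arity by variables required to vanish. It also gives part~(1) outside a finite set of primes. For these remaining primes there are only finitely many extensions $F/\Q_p$ of degree at most $d$, and we multiply together the denominators that (R1) supplies for them.
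\end{proof}

\section{Calculations for the seven families}\label{sec:calc}

We now prove Theorem~\ref{thm:main}. In each family the center, identified below, lies in the derived algebra. A non-trivial decomposition of $\cL\otimes\overline\Q_p$ would therefore have two non-abelian nilpotent summands. This would force $r\ge4$, which rules out $\mathcal M_c$, $\mathcal F_4$, $\mathcal Q_5$, and $\mathcal B$. It would force $\dim Z\ge2$, which rules out $\mathcal H_m$. It would also provide two commuting elements that are independent modulo the derived algebra, which rules out $\mathcal F_{c,g}$. The lattices $\cL_{m,n}$ are dealt with in Section~\ref{sec:lmn}.

By Theorem~\ref{thm:euler}, it thus suffices to express $\Phi_{F,d}(s)$ as a rational function $W_{\cL,d}$ of $X=q$ and $Y=q^{-s}$ that does not depend on $F$. We do this with Lemma~\ref{lem:count}. Brackets of basis elements that are not specified are zero.

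\subsection{Free nilpotent Lie lattices}\label{sec:free}
Let $\mathcal F_{c,g}$ be free of class $c$ on $g$ generators, with its usual grading. Its component of degree $i$ has rank $m_i=\frac1i\sum_{j\mid i}\mu(j)g^{i/j}$. In a free associative algebra only polynomials in a generator $x$ commute with $x$, so in a free Lie algebra only multiples of $x$ do. Hence $Z=L_c$.

Condition (A) is clear. By freeness, $H=\GL_g(F)$ and $U=(L')^g$. The determinant on $L_i$ of $A\in\GL_g(F)$ is a power of $\det A$, and scalar matrices show that the exponent is $im_i/g$. So a sublattice of $\fo^g$ of index $q^k$ contributes $(X^\beta Y^\alpha)^k$, where
\[
\alpha=\frac1g\sum_{i=1}^cim_i,\qquad\beta=\sum_{i=2}^cim_i+(d-1)cm_c.
\]
Counting sublattices by their Hermite normal forms gives the formula of~\cite[Theorem~7.1]{GSS}:
\begin{equation}
W_{\mathcal F_{c,g},d}=\prod_{j=0}^{g-1}\frac1{1-X^{\beta+j}Y^\alpha}.
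\end{equation}

\subsection{Higher Heisenberg Lie lattices}
The lattice $\mathcal H_m$ has basis $x_1,\dots,x_m$, $y_1,\dots,y_m$ in degree $1$ and $z$ in degree $2$, with $[x_i,y_i]=z$. Here $Z=Fz$, condition (A) is clear, and $U=Z^{2m}$. Write $[u,w]=\omega(u,w)z$ for $u,w\in L_1$. A unimodular alternating form over $\fo$ has a symplectic basis. So the lattices $h\Lambda\subseteq\Lambda$ are the lattices $M\oplus\pi^k\fo z$ such that $k\ge0$, $M\subseteq\fo^{2m}$, and $\pi^{-k}\omega$ is unimodular on $M$. Such an $M$ has index $q^{mk}$, and it contributes $T^k$, where $T=X^{2md}Y^{m+1}$.

Fix $k$ and $P=M\cap\langle y_1,\dots,y_m\rangle_F$, and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the type of $P$. After dual changes of basis in the $x_i$ and the $y_i$, we have $P=\bigoplus\pi^{\lambda_i}\fo y_i$. By unimodularity, the projection of $M$ to $\langle x_1,\dots,x_m\rangle_F$ is the dual lattice $\bigoplus\pi^{k-\lambda_i}\fo x_i$ of $P$. Hence $k\ge\lambda_1$, and $M$ is spanned by $P$ and vectors
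\[
\pi^{k-\lambda_i}\Bigl(x_i+\sum_jc_{ij}y_j\Bigr),\qquad1\le i\le m,
\]
with uniquely determined $c_{ij}\in F/\pi^{\lambda_i+\lambda_j-k}\fo$. The form $\pi^{-k}\omega$ is unimodular on such a span if and only if $c_{ij}=c_{ji}$ for all $i,j$. In that case the span lies in $\fo^{2m}$ if and only if $c_{ij}\in\pi^{\lambda_i-k}\fo$ for all $i\le j$. This leaves $q^{\lambda_j}$ choices for each pair $i\le j$, so $P$ arises from $q^{\sum_jj\lambda_j}$ lattices $M$.

Put $\lambda_0=k$, $\lambda_{m+1}=0$, and $k_i=\lambda_i-\lambda_{i+1}$ for $0\le i\le m$. The $k_i$ are arbitrary non-negative integers, $k=\sum k_i$, and $\sum j\lambda_j=\sum\binom{i+1}2k_i$. Apply~\eqref{eq:igusa} with $t_i=X^{\binom{i+1}2}T$ and reverse the order of the variables. We obtain the formula of~\cite[Theorem~5.10]{BGS}:
\begin{equation}
W_{\mathcal H_m,d}=I_m(X;T_0,\dots,T_m),\qquad T_j=X^{\binom{m+1}2-\binom{j+1}2+2md}\,Y^{m+1}.
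\end{equation}

\subsection{The Lie lattices $\cL_{m,n}$}\label{sec:lmn}
Let $S^k$ be the space of forms of degree $k$ in $F[t_1,\dots,t_n]$, and let $S^k_\fo$ be the lattice of integral forms. Put
\[
L_1=S^{m-1},\qquad L_2=(S^m)^*,\qquad L_3=(S^1)^*,
\]
with $[x,y](w)=y(xw)$ for $x\in L_1$, $y\in L_2$, and $w\in S^1$. The monomial basis of $L_1$ and the bases of $L_2$ and $L_3$ dual to the monomials span over $\Z$ the lattice $\cL_{m,n}$ of~\cite{BKO}. We have $r=r_1+r_2$, where $r_1=\binom{m+n-2}{m-1}$ and $r_2=\binom{m+n-1}m$.

Multiplication by a non-zero form is injective, so $[u,L]=L_3$ whenever $u\notin L_{\ge2}$. Since $S^{m-1}S^1=S^m$, it follows that $Z=L'=L_3$. If $y\in L_2$ is evaluation at a point, then $[L,y]$ is spanned by evaluation at that point, and such $y$ span $L_2$. Thus $L_{\ge2}$ is the span of all $u$ with $[u,L]\ne L'$. This proves (A). The same reasoning over $\overline\Q_p$ proves indecomposability, because in a sum of two non-abelian ideals such elements span everything; compare~\cite[Lemma~5.15]{BGS}.

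\subsubsection*{The group $H$}
Write an invertible graded linear map as $x\mapsto Ax$, $y\mapsto y\circ B$, $z\mapsto z\circ C$. It lies in $H$ if and only if $B(Ax\cdot w)=x\cdot Cw$ for all $x\in S^{m-1}$ and $w\in S^1$. Extend $C\in\GL(S^1)$ to the polynomial ring. For each $b\in F^\times$ there is the solution
\[
A=b^{-1}C^{-1},\qquad B=bC.
\]
There are no others. To see this we may take $C=1$, so that $Ax/x=B^{-1}(xt_i)/(xt_i)$ for every monomial $x$ of degree $m-1$ and every $i$. Any two such monomials are linked by successively replacing one variable with another, so the rational function $Ax/x$ does not depend on $x$. It has degree zero, and its denominator divides both $t_1^{m-1}$ and $t_2^{m-1}$. Hence it is constant.

The lattices $h\Lambda$ therefore correspond to pairs consisting of an integer $\kappa=v(b)$ and a lattice in $L_3$, of type $\lambda$ say. In computing the contribution of such a pair we may assume that $Ct_j=\pi^{\lambda_j}t_j$. Put $k_i=\lambda_i-\lambda_{i+1}$ for $1\le i<n$, and
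\[
k_0=-\kappa-(m-1)\lambda_1,\qquad k_n=\kappa+m\lambda_n.
\]
Sums over $i$ below run from $1$ to $n-1$. We have $\lambda_n=k_0+k_n+(m-1)\sum_ik_i$, so the integers $k_0,\dots,k_n$ may replace $(\kappa,\lambda)$ as coordinates. The eigenvalues of $h$ on the monomial $t^e\in L_1$ and on the element of $L_2$ dual to $t^f$ have valuations
\[
k_0+\sum_ik_i(e_{i+1}+\dots+e_n)\qquad\text{and}\qquad k_n+\sum_ik_i(f_1+\dots+f_i).
\]
Thus $h\Lambda\subseteq\Lambda$ exactly when $k_0,k_n\ge0$. Each $e_j$ has average $(m-1)/n$, each $f_j$ has average $m/n$, and $mr_2=(m+n-1)r_1$. Hence
\begin{align*}
v(\det(h|_Z))&=n(k_0+k_n)+\sum_i\bigl((m-1)n+i\bigr)k_i,\\
v(\det h)&=v(\det(h|_Z))+r_1k_0+r_2k_n+\sum_ir_1(m-1+i)k_i.
\end{align*}

\subsubsection*{The space $U$}
An element of $N$ adds arbitrary central elements to the generators, and adds to $x\in L_1$ an element $Dx\in L_2$. The only condition on the linear map $D$ is $(Dx)(x'w)=(Dx')(xw)$ for $x,x'\in S^{m-1}$ and $w\in S^1$. View $D$ as a multilinear form in $2m-1$ arguments from $S^1$, symmetric in the last $m$. The condition says that it is also invariant under exchanging the first $m-1$ arguments with the next $m-1$. These permutations generate the full symmetric group. So the solutions are the maps $Dx=\tau(x\,\cdot)$ with $\tau\in(S^{2m-1})^*$, and $U\cong Z^r\oplus(S^{2m-1})^*$.

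The condition that $hD$ be integral says that $\tau$ is integral on $\Gamma=S^{m-1}_\fo\cdot BS^m_\fo$. Therefore $\theta(h)=|\det(h|_Z)|^{-r}\,|S_\fo^{2m-1}:\Gamma|$. The lattice $\Gamma$ is spanned by multiples of the monomials $t_{j_1}\cdots t_{j_{2m-1}}$ with $j_1\le\dots\le j_{2m-1}$. The least valuation with which such a monomial occurs is
\[
\kappa+\lambda_{j_m}+\dots+\lambda_{j_{2m-1}}=k_n+\sum_ik_i\,\#\{l\ge m:j_l\le i\}.
\]
There are $\binom{m+j-2}{m-1}\binom{m+n-j-1}{m-1}$ monomials with $j_m=j$. Taken over all of them, each of $j,\dots,n$ occurs equally often among the last $m-1$ indices. So $\log_q|S_\fo^{2m-1}:\Gamma|=\binom{2m+n-2}{2m-1}k_n+\sum_ic_ik_i$, where
\[
c_i=\sum_{j=1}^i\Bigl(1+\frac{(m-1)(i-j+1)}{n-j+1}\Bigr)\binom{m+j-2}{m-1}\binom{m+n-j-1}{m-1}.
\]
Now~\eqref{eq:igusa} gives
\begin{equation}
W_{\cL_{m,n},d}=I_n(X;T_0,\dots,T_n),
\end{equation}
where $T_0=X^{dnr}Y^{r_1+n}$, $T_n=X^{dnr+\binom{2m+n-2}{2m-1}}Y^{r_2+n}$, and
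\[
T_i=X^{i(n-i)+dr((m-1)n+i)+c_i}\,Y^{r_1(m-1+i)+(m-1)n+i}\qquad(1\le i<n).
\]

\begin{rem}
For $d=1$ this is the main theorem of~\cite{BKO}, where the last exponent of $Y$ is written as $(1+r_1)((m-1)n+i)-m(m-1)\binom{m+n-2}m$. The arXiv version of~\cite[Theorem~5.17]{BGS} has $r_1$ in place of this binomial coefficient, evidently a misprint.
\end{rem}

\subsection{The filiform Lie lattices $\mathcal M_c$ and $\mathcal F_4$}
The lattice $\mathcal M_c$ has basis $z,x_1,\dots,x_c$, with $[z,x_i]=x_{i+1}$ for $i<c$. The lattice $\mathcal F_4$ is defined in the same way, with $c=4$ and the further relation $[x_1,x_2]=x_4$. In both cases $Z=Fx_c$ and $\bx=(z,x_1)$. Give $z$ degree $1$ and $x_i$ degree $i+1$.

Suppose that $c\ge3$. Then $L_{\ge i+1}=\gamma_iL$ for $i\ge2$, and $L_{\ge2}$ is the centralizer of $\gamma_{c-1}L$, so (A) holds. Take any $z'\in z+L_{\ge2}$ and $x_1'\in x_1+L_{\ge3}$, and put $x'_{i+1}=[z',x_i']$. These elements satisfy the defining relations. For $\mathcal M_c$ the reason is that $L_{\ge2}$ is abelian. For $\mathcal F_4$ it is that the remaining relations have degree at least $5$, while $L_{>5}=0$. So $U=L_{\ge2}\times L_{\ge3}$.

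For $\mathcal M_c$, the group $H$ consists of the maps $z\mapsto az$, $x_i\mapsto a^{i-1}bx_i$ with $a,b\in F^\times$. Their determinants on $L$, $U$, and $Z$ are $a^{\binom c2+1}b^c$, $a^{c(c-1)}b^{2c-1}$, and $a^{c-1}b$. Summing over $v(a),v(b)\ge0$ gives
\begin{equation}
W_{\mathcal M_c,d}=\frac1{\bigl(1-X^{(c-1)(2d+c-2)}Y^{\binom c2+1}\bigr)\bigl(1-X^{2d+2c-3}Y^c\bigr)}.
\end{equation}
By Section~\ref{sec:free}, this also holds for $\mathcal M_2=\mathcal F_{2,2}$. For $\mathcal F_4$ the further relation imposes $b=a^2$, so
\begin{equation}
W_{\mathcal F_4,d}=\frac1{1-X^{16+10d}Y^{15}}.
\end{equation}
For $d=1$, these two formulae and the next one are due to Berman~\cite{Ber}.

\subsection{The Lie lattice $\mathcal Q_5$}
This lattice has basis $x_1,\dots,x_5$, with $[x_1,x_2]=x_4$ and $[x_1,x_4]=[x_2,x_3]=x_5$. Give the basis elements the degrees $2,3,4,5,7$, and put $V_i=\langle x_i,\dots,x_5\rangle_F$. Then $V_5=Z$, $V_4=L'$, $V_3$ is the second center, and $V_2$ is the centralizer of $L'$. So (A) holds.

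Take $\bx=(x_1,x_2,x_3)$ and elements
\[
x_1'\in x_1+tx_2+V_3,\qquad x_2'\in x_2+V_3,\qquad x_3'\in x_3+t'x_4+V_5.
\]
With $x_4'=[x_1',x_2']$ and $x_5'=x_5$, all the relations hold, except that $[x_1',x_3']=(t+t')x_5$ need not vanish. Hence $U=U_0\oplus F(x_2,0,-x_4)$, where $U_0=V_3\times V_3\times V_5$.

The group $H$ consists of the maps $\diag(a,b,a^2,ab,a^2b)$. Their determinants on $L$, $U_0$, and $Z$ are $a^6b^3$, $a^{12}b^5$, and $a^2b$. For $a,b\in\fo$, the vector $t(bx_2,0,-abx_4)$ is integral exactly when $tb\in\fo$. So $\theta(h)=|a^{12}b^6|^{-1}$, and
\begin{equation}
W_{\mathcal Q_5,d}=\frac1{(1-X^{6+6d}Y^6)(1-X^{3+3d}Y^3)}.
\end{equation}

\subsection{The Lie lattice of Berman and Klopsch}
The lattice $\mathcal B$, constructed in~\cite{BK}, is the quotient of $\mathcal F_{4,3}$, on generators $x,y,z$, by the relations
\[
[y,x,x,x]=[y,z,y],\qquad[z,x,x,x]=[z,y,z].
\]
We grade it by giving $x,y,z$ the degrees $2,3,3$. Write $\ff=\mathcal F_{4,3}\otimes F=\ff_1\oplus\dots\oplus\ff_4$, decomposed by bracket length, and regard elements of $\ff_i$ as combinations of associative words of length $i$. Let $E=\langle y,z\rangle_F$, and let $P=[[y,z],E]$ be the part of $\ff_3$ not involving $x$. With $\varepsilon=\diag(1,-1)\in\GL(E)$, put
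\[
\rho(w)=[\varepsilon w,x,x,x]-[y,z,w]\qquad(w\in E).
\]
Then $L=\ff/J$, where $J=\rho(E)\oplus J_4$ and $J_4=J\cap\ff_4=[P,x]\oplus[P,E]$. Note that $[P,E]$ is the whole part of $\ff_4$ not involving $x$.

Suppose that $u\in\ff$ and $[u,\ff]\subseteq J$. Then $u\in\ff'$. Every word of $[u,x]$ involves $x$, so $[u,x]\in[P,x]$. As $\ad x$ is injective on $\ff_2\oplus\ff_3$, we get $u\in P+\ff_4=J+\ff_4$. Thus $Z=\ff_4/J_4$.

\subsubsection*{Automorphisms}
An automorphism of $L$ lifts to an automorphism $\varphi$ of $\ff$ that preserves $J$. The linear part of $\varphi$ preserves $P\cong(J+\ff_4)/\ff_4$. It therefore preserves $E$, the smallest subspace of $\ff_1$ whose tensor cube contains $P$. Modulo $\ff'$, write $\varphi x\equiv ax+w_0$ with $w_0\in E$, and $\varphi w\equiv Aw$ for $w\in E$. An automorphism of $\ff$ of this shape preserves $J$ if and only if
\[
\varphi\rho(w)-(\det A)\rho(Aw)\in J_4\qquad\text{for all }w\in E.
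\]
We sort this condition by the number of occurrences of $x$.

The terms with three occurrences give $a^3A\varepsilon=(\det A)\varepsilon A$. So $A$ permutes the eigenlines $Fy$ and $Fz$ of $\varepsilon$. Exchanging $y$ and $z$ is an automorphism of $\mathcal B$, and after composing with it if necessary we have $A=\diag(b,c)$ with $bc=a^3$. Every such $\diag(a,b,c)$ is an automorphism. We may therefore continue with $a=1$ and $A=1$.

The terms with two occurrences give
\[
[w,w_0,x,x]+[w,x,w_0,x]+[w,x,x,w_0]=0.
\]
The coefficient of $yzxx$ for $w=y$, and that of $zyxx$ for $w=z$, show that $w_0=0$.

For the terms with one occurrence, write $\varphi w\equiv w+[x,Bw]$ modulo $F[y,z]+\ff_3+\ff_4$, where $B\in\End E$. The condition is $DP\subseteq[x,P]$, where $D$ is the derivation with $Dw=[x,Bw]$ for $w\in E$. It holds if $B$ is scalar. Conversely, the words beginning with $x$ show that it implies $(B\otimes1\otimes1)P\subseteq P$. Now $P$ has basis
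\[
p_1=y(2zy-yz)-zyy,\qquad p_2=z(2yz-zy)-yzz.
\]
The element $(By)(2zy-yz)-(Bz)yy$ of $P$ has no word ending in $zz$, so it is a multiple of $p_1$. Hence $B$ is scalar.

The terms without $x$ impose no condition. We conclude that (A) holds, that $H$ is generated by the exchange and the maps $\diag(a,b,c)$ with $bc=a^3$, and that
\[
U=U_0\oplus F\,(0,[x,y],[x,z]),\qquad U_0=L'\times(F[y,z]+\gamma_3L)^2.
\]

\subsubsection*{The sum}
Let $h=\diag(a,b,c)$ with $a,b,c\in\fo$ and $bc=a^3$. By Section~\ref{sec:free}, its determinants on $\ff_1,\dots,\ff_4$ are $a^4,a^8,a^{32},a^{96}$. On $\rho(E)$, $[P,x]$, and $[P,E]$ they are $a^9$, $a^{11}$, and $a^{18}$. Its determinants on $L$, $Z$, and $U_0$ are therefore $a^{102}$, $a^{67}$, and $a^{98+2\cdot93}=a^{284}$. The line $U/U_0$ contributes $q^{\min\{v(ab),v(ac)\}}$ to $\theta(h)$. With $(i,j)=(v(b),v(c))$ and $T=X^{84+201d}Y^{102}$, Lemma~\ref{lem:count} gives
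\[
\Phi_{F,d}(s)=\sum_{\substack{i,j\ge0\\3\mid i+j}}X^{\min\{i,j\}}\,T^{(i+j)/3}.
\]
Each pair with $i\ge j$ is uniquely of the form $e(2,1)+k(3,3)+l(3,0)$ with $e\in\{0,1,2\}$ and $k,l\ge0$. Doubling the sum over these pairs and subtracting the diagonal, we find
\begin{equation}
W_{\mathcal B,d}=\frac{2(1+XT+X^2T^2)}{(1-T)(1-X^3T^2)}-\frac1{1-X^3T^2}
=\frac{1+T+2XT+2X^2T^2}{(1-T)(1-X^3T^2)}.
\end{equation}
For $d=1$ this is the formula of~\cite{BK}. The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{And} A. N. Andrianov, \emph{Quadratic forms and Hecke operators}, Grundlehren Math. Wiss. 286, Springer, 1987.

\bibitem{BN} G. Benkart and E. Neher, \emph{The centroid of extended affine and root graded Lie algebras}, J. Pure Appl. Algebra \textbf{205} (2006), 117--145.

\bibitem{Ber} M. N. Berman, \emph{Proisomorphic zeta functions of groups}, D.Phil. thesis, University of Oxford, 2005.

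\bibitem{BGS} M. N. Berman, I. Glazer, and M. M. Schein, \emph{Pro-isomorphic zeta functions of nilpotent groups and Lie rings under base extension}, Trans. Amer. Math. Soc. \textbf{375} (2022), 1051--1100; arXiv:2007.06439.

\bibitem{BK} M. N. Berman and B. Klopsch, \emph{A nilpotent group without local functional equations for pro-isomorphic subgroups}, J. Group Theory \textbf{18} (2015), 489--510.

\bibitem{BKO} M. N. Berman, B. Klopsch, and U. Onn, \emph{A family of class-$2$ nilpotent groups, their automorphisms and pro-isomorphic zeta functions}, Math. Z. \textbf{290} (2018), 909--935.

\bibitem{CL1} R. Cluckers and F. Loeser, \emph{Constructible motivic functions and motivic integration}, Invent. Math. \textbf{173} (2008), 23--121.

\bibitem{CL2} R. Cluckers and F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. \textbf{171} (2010), 1011--1065.

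\bibitem{Den} J. Denef, \emph{On the evaluation of certain $p$-adic integrals}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math. 59, Birkh\"auser, 1985, 25--47.

\bibitem{Dere} J. Der\'e, \emph{A note on the structure of underlying Lie algebras}, arXiv:1901.10222.

\bibitem{dSL} M. P. F. du Sautoy and A. Lubotzky, \emph{Functional equations and uniformity for local zeta functions of nilpotent groups}, Amer. J. Math. \textbf{118} (1996), 39--90.

\bibitem{FGH} D. J. Fisher, R. J. Gray, and P. E. Hydon, \emph{Automorphisms of real Lie algebras of dimension five or less}, J. Phys. A \textbf{46} (2013), 225204.

\bibitem{GSS} F. J. Grunewald, D. Segal, and G. C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{HMR} E. Hrushovski, B. Martin, and S. Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R. Cluckers, J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.

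\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MV} J. Maglione and C. Voll, \emph{Hall--Littlewood polynomials, affine Schubert series, and lattice enumeration}, arXiv:2410.08075.

\bibitem{Mya} A. G. Myasnikov, \emph{Definable invariants of bilinear mappings}, Siberian Math. J. \textbf{31} (1990), 89--99.

\bibitem{Pas} J. Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. \textbf{399} (1989), 137--172.

\bibitem{Segal} D. Segal, \emph{On the automorphism groups of certain Lie algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 67--76.

\bibitem{SV} J. Shen and C. Voll, \emph{Symplectic lattice counting and zeta functions of higher Heisenberg groups}, arXiv:2605.23003.

\end{thebibliography}
\end{document}
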